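\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\tH}{\tilde H}
\newcommand{\tx}{\tilde x}
\newcommand{\oG}{{\overline\Gamma}}
\newcommand{\wt}[1]{\langle #1\rangle_k}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Acoustic scattering by fractal screens: a short proof of well-posedness and of sharp continuity and coercivity estimates}
\author{Claude}
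\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandler-Wilde and Hewett gave well-posed formulations of sound-soft and sound-hard scattering by an arbitrary bounded open planar screen, together with wavenumber-explicit continuity and coercivity estimates for the single-layer and hypersingular operators. We give a short proof of these results. The two difficult estimates, continuity of the single-layer operator and coercivity of the hypersingular operator, both follow from one inequality, which is proved by integrating along rays. The proof also gives more. For wavenumber $k$ and screen diameter $L$, it improves the hypersingular coercivity constant in three dimensions from order $(kL)^{-2/3}$ to the sharp order $(kL)^{-1/2}$, as those authors conjectured, and it removes a logarithm from the single-layer bound in two dimensions.
\end{abstract}

\section{Introduction}
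\label{sec:intro}

The subject of this paper is the Helmholtz equation
\begin{equation}\label{eq:he}
\Delta u+k^2u=0,\qquad k>0,
\end{equation}
outside a flat screen in $\R^n$, $n=2$ or $3$. Put $d:=n-1$, write $x=(\tx,x_n)$, and identify the hyperplane $\{x_n=0\}$ with $\R^d$. The screen $\Gamma$ is any non-empty bounded open subset of $\R^d$, so its boundary may be fractal or have positive measure. Set $L:=\diam\Gamma$ and $D:=\R^n\setminus\oG$.

Let $\cU$ be the space of those $u\in C^2(D)\cap W^1_{\rm loc}(D)$ which satisfy \eqref{eq:he} in $D$ and the Sommerfeld radiation condition $\partial_ru-\ri ku=o(r^{-d/2})$, uniformly as $r=|x|\to\infty$. Chandler-Wilde and Hewett \cite{CH14} formulate the sound-soft and sound-hard problems as follows. The spaces, the traces $\gamma^\pm$ and $\partial_n^\pm$, and the jumps $[\,\cdot\,]$ are recalled in \S\ref{sec:sob} and \S\ref{sec:scat}.

\begin{defn}[Problem $\sD''$]
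The datum is $g_\sD\in H^{1/2}(\Gamma)$, and a solution is a function $u\in\cU$ with
\[
(\gamma^\pm u)|_\Gamma=g_\sD,\qquad [u]=0,\qquad [\partial_nu]\in\tH^{-1/2}(\Gamma).
\]
\end{defn}

\begin{defn}[Problem $\sN''$]
The datum is $g_\sN\in H^{-1/2}(\Gamma)$, and a solution is a function $u\in\cU$ with
\[
(\partial_n^\pm u)|_\Gamma=g_\sN,\qquad [\partial_nu]=0,\qquad [u]\in\tH^{1/2}(\Gamma).
\]
\end{defn}

\subsection{Main results and outline}

Let $\cS_k$ and $\cD_k$ be the single and double layer potentials, and let $S_k$ and $T_k$ be the single-layer and hypersingular boundary integral operators (BIOs).

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every screen $\Gamma$, every $k>0$ and every $s\in\R$.
\begin{enumerate}[(i)]
\item For $\phi\in H^s_\oG$, \quad $\|S_k\phi\|_{H^{s+1}_k(\Gamma)}\le C\big(1+\sqrt{kL}\big)\|\phi\|_{H^s_k}$.
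\item For $\phi\in\tH^{-1/2}(\Gamma)$, \quad $|\langle S_k\phi,\phi\rangle|\ge\dfrac1{2\sqrt2}\,\|\phi\|^2_{H^{-1/2}_k}$.
\item For $\phi\in H^s_\oG$, \quad $\|T_k\phi\|_{H^{s-1}_k(\Gamma)}\le\dfrac12\|\phi\|_{H^s_k}$.
\item For $\phi\in\tH^{1/2}(\Gamma)$, \quad $|\langle T_k\phi,\phi\rangle|\ge\dfrac1{2\sqrt2\,\big(1+8\sqrt{kL}\big)}\,\|\phi\|^2_{H^{1/2}_k}$.
\item Problems $\sD''$ and $\sN''$ are uniquely solvable for all data. Their solutions are $-\cS_k\phi$ and $\cD_k\psi$ respectively, where $\phi=[\partial_nu]$ is the only solution in $\tH^{-1/2}(\Gamma)$ of $-S_k\phi=g_\sD$, and $\psi=[u]$ is the only solution in $\tH^{1/2}(\Gamma)$ of $T_k\psi=g_\sN$.
\end{enumerate}
\end{thm}

This contains the main results of \cite{CH14}, namely Theorems 5.2, 5.3, 6.1, 6.2, 3.14 and 3.15 there, and is stronger in two respects. First, for $n=2$ the bound in \cite{CH14} corresponding to (i) carries an extra factor $\log(2+(kL)^{-1})$. Second, the earlier form of (iv) has the constant $c(kL)^\beta$ for $kL\ge c_0>0$, where $c$ depends on $c_0$, and $\beta=-1/2$ if $n=2$ but $\beta=-2/3$ if $n=3$.\footnote{We quote the hypothesis from the journal version \cite[Theorem 1.9]{CH15}. In \cite{CH14} it is written $k\ge k_0$, with the proof normalised to $L=1$. By (iii), no such bound can be uniform as $kL\to0$.} Part (iv) holds for all $kL>0$ and gives $\beta=-1/2$ in both dimensions. This proves the conjecture made in \cite[\S1.1]{CH15}.

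Sections \ref{sec:sob}--\ref{sec:fourier} contain classical material. They reduce (v) to (i)--(iv) and compute the symbols of the BIOs. The new argument consists of Lemma \ref{lem:key} and its two applications, to $S_k$ in \S\ref{sec:S} and to $T_k$ in \S\ref{sec:T}. No result of \cite{CH14,CH15} is assumed. Beyond basic Fourier analysis, we use the Lax--Milgram lemma, the trace theorems for a half-space, and two textbook properties of the Newton potential stated in \S\ref{ss:pot}. The further topics of \cite{CH14} (nullity of sets, pointwise bounds, apertures) are not needed, and we do not revisit them.

\subsection{Background and earlier work}

The Fourier approach to coercivity on flat screens is due to Ha-Duong \cite{HD90,HD92}, who obtained the exponent $\beta=-1$ for $n=3$. The estimates of \cite{CH14} were published in \cite{CH15}, and the well-posedness theory was extended in \cite{CH18}, which takes coercivity from \cite{CH15}. We know of no later simplification. The recent paper \cite[\S2.2]{CS26} still lists \cite{CH15}, building on Ha-Duong's work, as the only previous source of $k$-explicit condition number bounds for first-kind equations.

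The difficulty is that on the sphere $|\xi|=k$ the symbol of $S_k$ is infinite and that of $T_k$ vanishes. The papers \cite{CH14,CH15} treat these two facts separately. For $S_k$, the argument in \cite{CH14} cuts the kernel off sharply and estimates its Fourier transform by integrating Bessel and Hankel functions by parts, in three frequency regimes for each dimension. For $T_k$, it divides frequency space into four regions, compares $\hat\phi$ near the sphere with radial shifts of itself, and absorbs the errors by a pointwise bound. We replace both arguments by one observation: a function whose gradient is small in $L^1$ cannot concentrate near a sphere. No oscillatory integral is estimated, and the two dimensions are treated together.

Several ingredients are borrowed. The idea of truncating the kernel, and the short proofs of (ii) and (iii), come from \cite{CH14}. Inequality \eqref{eq:sphere} below is the elementary $W^{1,1}$ trace inequality. Applied to $|\hat\phi|^2$, it is a form of the Fourier trace estimate familiar from the limiting absorption principle \cite{AH76}. Restriction estimates of a deeper kind were used to bound single-layer operators on $L^2$ of general hypersurfaces by Galkowski and Smith \cite{GS15}; see also Galkowski's appendix to \cite{HT15}. The distributional treatment of layer potentials follows the usual pattern \cite[Chapter 6]{McLean}.

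\section{Sobolev spaces}
\label{sec:sob}

We write $\scrD(\Omega):=C_0^\infty(\Omega)$, $\hat\phi(\xi):=(2\pi)^{-d/2}\int\re^{-\ri\xi\cdot y}\phi(y)\rd y$ and $\wt\xi:=(k^2+|\xi|^2)^{1/2}$. Unmarked integrals are over $\R^d$. The space $H^s(\R^d)$ carries the norm
\[
\|\phi\|_{H^s_k}^2:=\int\wt\xi^{2s}|\hat\phi(\xi)|^2\rd\xi .
\]
Its subspace $H^s_\oG$ consists of the elements supported in $\oG$, and $\tH^s(\Gamma)\subset H^s_\oG$ is the closure of $\scrD(\Gamma)$. The space $H^s(\Gamma)$ consists of the restrictions $g=G|_\Gamma$ with $G\in H^s(\R^d)$, and $\|g\|_{H^s_k(\Gamma)}$ is the infimum of $\|G\|_{H^s_k}$ over all such $G$. By $u\in W^1_{\rm loc}(D)$ we mean that $u$ and $\nabla u$ are square integrable on every bounded measurable subset of $D$. By mollification, each compactly supported element of $H^s(\R^d)$ is the limit in $H^s(\R^d)$ of test functions supported in a fixed ball.

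For $g=G|_\Gamma\in H^{-s}(\Gamma)$ and $\psi\in\tH^s(\Gamma)$, put $\langle g,\psi\rangle:=\int\hat G\,\overline{\hat\psi}$. This is independent of the extension $G$ when $\psi\in\scrD(\Gamma)$, hence for all $\psi$ by density, and $|\langle g,\psi\rangle|\le\|g\|_{H^{-s}_k(\Gamma)}\|\psi\|_{H^s_k}$.

\section{Screen scattering problems}
\label{sec:scat}

\subsection{Traces and jumps}

Let $U^\pm:=\{\pm x_n>0\}$ and $\partial_j:=\partial/\partial x_j$. Each $u\in\cU$ has traces $\gamma^\pm u\in H^{1/2}_{\rm loc}(\R^d)$ and normal derivatives $\partial_n^\pm u\in H^{-1/2}_{\rm loc}(\R^d)$ from $U^\pm$. For $v\in\scrD(\R^n)$ they satisfy Green's identities
\begin{equation}\label{eq:green}
\begin{split}
(\partial_n^\pm u,v)&=\mp\int_{U^\pm}(\nabla u\cdot\nabla v+v\Delta u)\rd x,\\
(\gamma^\pm u,\partial_nv)&=\mp\int_{U^\pm}(\nabla u\cdot\nabla v+u\Delta v)\rd x,
\end{split}
\end{equation}
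the first of which defines $\partial_n^\pm u$. Here $(\cdot,\cdot)$ is the bilinear pairing of distributions with test functions on $\R^d$. Since $u\in C^2(D)$, the jumps are supported in $\oG$:
\[
[u]:=\gamma^+u-\gamma^-u\in H^{1/2}_\oG,\qquad
[\partial_nu]:=\partial_n^+u-\partial_n^-u\in H^{-1/2}_\oG .
\]
Subtract the identities \eqref{eq:green}, use \eqref{eq:he}, and add the contributions of the two half-spaces. This gives $\int_{\R^n}u\,(\Delta+k^2)v=([\partial_nu],v)-([u],\partial_nv)$. Thus, regarding $u$ as an element of $L^2_{\rm loc}(\R^n)$ and writing $\delta$ for the Dirac mass in the variable $x_n$,
\begin{equation}\label{eq:jump}
(\Delta+k^2)u=[\partial_nu]\otimes\delta+[u]\otimes\delta'\quad\text{in }\R^n,\qquad u\in\cU .
\end{equation}

\subsection{Layer potentials and boundary integral operators}
\label{ss:pot}

The outgoing fundamental solution is $\Phi(x):=\re^{\ri k|x|}/(4\pi|x|)$ for $n=3$, and $\Phi(x):=\frac\ri4H_0^{(1)}(k|x|)$ for $n=2$. We use two standard facts about the free-space Newton potential (see \cite[Chapters 6 and 9]{McLean}).
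\begin{enumerate}
\item[(N1)] If $f$ is a compactly supported distribution on $\R^n$, then $u=\Phi*f$ is smooth outside $\supp f$, and is the only distribution satisfying $(\Delta+k^2)u=-f$ and the radiation condition.
\item[(N2)] The map $f\mapsto\Phi*f$ is continuous from $H^{-1}_{\rm comp}(\R^n)$ to $H^1_{\rm loc}(\R^n)$.
\end{enumerate}
Let $\Phi_0:=\Phi(\cdot,0)\in L^1_{\rm loc}(\R^d)$, and let $\tilde\Delta$ be the Laplacian on $\R^d$. For a compactly supported distribution $\phi$ on $\R^d$, set
\begin{align*}
\cS_k\phi&:=\Phi*(\phi\otimes\delta), & \cD_k\phi&:=-\partial_n\cS_k\phi,\\
S_k\phi&:=(\Phi_0*\phi)|_\Gamma, & T_k\phi&:=\big(\Phi_0*(k^2+\tilde\Delta)\phi\big)\big|_\Gamma .
\end{align*}
The first line gives the usual layer potentials. The next lemma shows that $S_k$ and $T_k$ are the usual traces of these potentials, which is how they are introduced in \cite{CH14}. For $T_k$ this is Maue's identity on a plane.

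\begin{lem}\label{lem:pot}
If $\phi\in H^{-1/2}_\oG$ and $\psi\in H^{1/2}_\oG$, then $v:=\cS_k\phi$ and $w:=\cD_k\psi$ belong to $\cU$, and
\begin{align*}
[v]&=0, & [\partial_nv]&=-\phi, & (\gamma^\pm v)|_\Gamma&=S_k\phi,\\
[w]&=\psi, & [\partial_nw]&=0, & (\partial_n^\pm w)|_\Gamma&=T_k\psi .
\end{align*}
\end{lem}

\begin{proof}
Smoothness in $D$, equation \eqref{eq:he} and the radiation condition follow from (N1). The map $\phi\mapsto\phi\otimes\delta$ is the transpose of the trace map $H^1(\R^n)\to H^{1/2}(\R^d)$. So by (N2), $\cS_k:H^{-1/2}_{\rm comp}(\R^d)\to H^1_{\rm loc}(\R^n)$ is continuous. The identity $\gamma^\pm\cS_k\phi=\Phi_0*\phi$ holds for test functions, since the kernel is weakly singular, and it extends by mollification.

Next, $w=-\partial_n\cS_k\psi\in L^2_{\rm loc}(\R^n)$. Off the support of $\psi$, where $\cS_k\psi$ solves \eqref{eq:he}, we have
\[
\partial_jw=-\partial_n\cS_k(\partial_j\psi)\quad(j<n),\qquad
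\partial_nw=k^2\cS_k\psi+\sum_{j<n}\partial_j\cS_k(\partial_j\psi).
\]
The right-hand sides lie in $L^2_{\rm loc}(\R^n)$ and, like $w$, depend continuously on $\psi\in H^{1/2}_{\rm comp}(\R^d)$. Hence $w\in W^1_{\rm loc}(D)$, and by \eqref{eq:green} and \eqref{eq:he} the distributions $\partial_n^\pm w$ depend continuously on $\psi$. If $\psi$ is a test function, then $\partial_nw=\cS_k(k^2+\tilde\Delta)\psi$ in $U^\pm$, so $\partial_n^\pm w=\Phi_0*(k^2+\tilde\Delta)\psi$. This identity also extends by mollification.

Finally, $(\Delta+k^2)v=-\phi\otimes\delta$ and $(\Delta+k^2)w=\psi\otimes\delta'$. Comparing with \eqref{eq:jump} gives the four jumps.
\end{proof}

\subsection{Boundary value problems}

\begin{proof}[Proof of Theorem \ref{thm:main}(v), given (i)--(iv)]
By \eqref{eq:jump} and (N1), each $u\in\cU$ satisfies $u=-\cS_k[\partial_nu]+\cD_k[u]$. Together with Lemma \ref{lem:pot}, this shows that $u$ solves $\sD''$ if and only if $u=-\cS_k\phi$ with $\phi\in\tH^{-1/2}(\Gamma)$ and $-S_k\phi=g_\sD$, and that then $\phi=[\partial_nu]$. Since $\scrD(\Gamma)$ is dense in $\tH^{-1/2}(\Gamma)$, the equation for $\phi$ is equivalent to
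\[
-\langle S_k\phi,\varphi\rangle=\langle g_\sD,\varphi\rangle\qquad\text{for all }\varphi\in\tH^{-1/2}(\Gamma).
\]
By (i), (ii) and the Lax--Milgram lemma, this has exactly one solution. Likewise, $u$ solves $\sN''$ if and only if $u=\cD_k\psi$ with $\psi\in\tH^{1/2}(\Gamma)$ and $T_k\psi=g_\sN$, and then $\psi=[u]$. By (iii), (iv) and the Lax--Milgram lemma, there is exactly one such $\psi$.
\end{proof}

\section{Fourier representations for the BIOs}
\label{sec:fourier}

Let $Z(\xi):=\sqrt{k^2-|\xi|^2}$, where the root is positive for $|\xi|<k$ and positive imaginary for $|\xi|>k$. From $|Z(\xi)|^2=(|\xi|+k)\big||\xi|-k\big|$ and $\wt\xi^2=(|\xi|^2-k^2)+2k^2$ we obtain
\begin{equation}\label{eq:Z}
k^{1/2}\big||\xi|-k\big|^{1/2}\le|Z(\xi)|\le\wt\xi\le|Z(\xi)|+\sqrt2\,k .
\end{equation}
In particular $1/Z$ is locally integrable. The following is the classical plane wave expansion of Sommerfeld and Weyl, with its usual proof by limiting absorption.

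\begin{lem}
For $\phi\in\scrD(\R^d)$ and $\tx\in\R^d$,
\begin{equation}\label{eq:weyl}
(\Phi_0*\phi)(\tx)=\frac{\ri}{2(2\pi)^{d/2}}\int\frac{\re^{\ri\xi\cdot\tx}}{Z(\xi)}\,\hat\phi(\xi)\rd\xi .
\end{equation}
\end{lem}

\begin{proof}
For $\varepsilon>0$ let $\kappa:=\sqrt{k^2+\ri\varepsilon}$ and $Z_\varepsilon:=\sqrt{\kappa^2-|\xi|^2}$, both with positive imaginary part. Let $\Phi^\varepsilon$ be $\Phi$ with $\kappa$ in place of $k$. This is an integrable fundamental solution of $-\Delta-\kappa^2$, so
\[
\int_{\R^n}\re^{-\ri(\xi\cdot\tx+\tau x_n)}\Phi^\varepsilon(x)\rd x=\frac1{\tau^2-Z_\varepsilon^2}
=\int_\R\re^{-\ri\tau t}\,\frac{\ri\,\re^{\ri|t|Z_\varepsilon}}{2Z_\varepsilon}\rd t .
\]
By uniqueness of the Fourier transform in $t$, and the convolution theorem on $\R^d$,
\[
\big(\Phi^\varepsilon(\cdot,t)*\phi\big)(\tx)=\frac{\ri}{2(2\pi)^{d/2}}\int\frac{\re^{\ri\xi\cdot\tx+\ri|t|Z_\varepsilon}}{Z_\varepsilon}\,\hat\phi(\xi)\rd\xi,\qquad t\ne0 .
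\]
Since $|Z_\varepsilon|\ge|Z|$, the integrand is dominated by $|\hat\phi|/|Z|\in L^1(\R^d)$. Let $\varepsilon\to0$ and then $t\to0$.
\end{proof}

Thus $S_k$ has symbol $\ri/(2Z)$. Since $k^2+\tilde\Delta$ has symbol $Z^2$, the operator $T_k$ has symbol $\ri Z/2$. For $\phi\in\scrD(\Gamma)$ it follows that
\[
\langle S_k\phi,\phi\rangle=\frac\ri2\int Z^{-1}|\hat\phi|^2,\qquad \langle T_k\phi,\phi\rangle=\frac\ri2\int Z|\hat\phi|^2 .
\]
Each integral has the form $p\pm\ri q$, where $p$ and $q$ are the integrals of the modulus of the integrand over $|\xi|<k$ and $|\xi|>k$. As $|p\pm\ri q|\ge(p+q)/\sqrt2$,
\begin{equation}\label{eq:forms}
|\langle S_k\phi,\phi\rangle|\ge\frac1{2\sqrt2}\int\frac{|\hat\phi|^2}{|Z|},\qquad
|\langle T_k\phi,\phi\rangle|\ge\frac1{2\sqrt2}\int|Z||\hat\phi|^2,\qquad\phi\in\scrD(\Gamma).
\end{equation}

\section{$k$-explicit analysis of $S_k$}
\label{sec:S}

The next lemma deals with the sphere $|\xi|=k$ for both operators.

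\begin{lem}\label{lem:key}
Let $F\in C^1(\R^d)$ be non-negative and integrable, and tend to zero at infinity. If $R>0$ and $\int|\nabla F|\le2R\int F$, then
\[
\int\frac F{|Z|}\le4\sqrt{\frac{2R}k}\int F .
\]
\end{lem}

\begin{proof}
Let $A:=\int F$ and $f(r):=r^{d-1}\int_{|\theta|=1}F(r\theta)\rd\theta$, with counting measure on $\{\pm1\}$ when $d=1$. Then $\int_0^\infty f=A$. Since $F(r\theta)\le\int_r^\infty|\nabla F(t\theta)|\rd t$, and $r^{d-1}\le t^{d-1}$ for $t\ge r$,
\begin{equation}\label{eq:sphere}
f(r)\le\int|\nabla F|\le2RA,\qquad r>0 .
\end{equation}
Given $h>0$, use \eqref{eq:sphere} where $|r-k|<h$, and $\int_0^\infty f=A$ elsewhere. By the first inequality in \eqref{eq:Z},
\[
k^{1/2}\int\frac F{|Z|}\le\int_0^\infty\frac{f(r)}{|r-k|^{1/2}}\rd r\le8RA\,h^{1/2}+A\,h^{-1/2}.
\]
Take $h=1/(8R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix an even function $\chi\in\scrD(\R^d)$ with $\chi(y)=1$ for $|y|\le2$. Put $R:=\max\{L,1/k\}$ and $K(y):=\chi(y/R)\Phi_0(y)$. Since $K=\Phi_0$ on $|y|\le2L$, we have $S_k\phi=(K*\phi)|_\Gamma$ for every $\phi\in H^s_\oG$. Also $\widehat{K*\phi}=m\hat\phi$, where $m(\xi):=\int\re^{-\ri\xi\cdot y}K(y)\rd y$. Hence
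\begin{equation}\label{eq:mult}
\|S_k\phi\|_{H^{s+1}_k(\Gamma)}\le\Big(\sup_\xi\,\wt\xi|m(\xi)|\Big)\|\phi\|_{H^s_k}.
\end{equation}
Fix $\xi$. Applying \eqref{eq:weyl} at $\tx=0$ to the test function $\chi(y/R)\re^{\ri\xi\cdot y}$ gives
\[
m(\xi)=\frac{\ri}{2(2\pi)^{d/2}}\int\frac{R^d\,\hat\chi(R(\eta-\xi))}{Z(\eta)}\rd\eta .
\]
Because $R\wt\eta\ge Rk\ge1$, we have $\wt\xi\le\wt\eta+|\eta-\xi|\le\wt\eta(1+R|\eta-\xi|)$. The rapid decay of $\hat\chi$ absorbs the last factor. So, with $C_\chi$ depending only on $\chi$,
\[
\wt\xi|m(\xi)|\le C_\chi\int\frac{\wt\eta}{|Z(\eta)|}F(\eta)\rd\eta,\qquad
F(\eta):=\frac{R^d}{(1+R^2|\eta-\xi|^2)^2}.
\]
Here $\int F\le\pi$, and $|\nabla F|\le2RF$ pointwise. By the last inequality in \eqref{eq:Z} and Lemma \ref{lem:key},
\[
\wt\xi|m(\xi)|\le C_\chi\Big(\int F+\sqrt2\,k\int\frac F{|Z|}\Big)\le\pi C_\chi\big(1+8\sqrt{kR}\big)\le9\pi C_\chi\big(1+\sqrt{kL}\big).
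\]
Inserting this in \eqref{eq:mult} proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $\phi\in\scrD(\Gamma)$, combine \eqref{eq:forms} with $|Z(\xi)|\le\wt\xi$. The general case follows by density and (i).
\end{proof}

\section{$k$-explicit analysis of $T_k$}
\label{sec:T}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Since $|Z(\xi)|\le\wt\xi$, the Fourier multiplier $\ri Z/2$ maps $H^s(\R^d)$ to $H^{s-1}(\R^d)$ with norm at most $1/2$ in the $k$-dependent norms. By \eqref{eq:weyl} it agrees with $\phi\mapsto\Phi_0*(k^2+\tilde\Delta)\phi$ on test functions, and hence on $H^s_\oG$ by mollification. Now restrict to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
By density and (iii) we may take $\phi\in\scrD(\Gamma)$. Normalise so that $\|\phi\|_{L^2}=1$, and translate so that $0\in\Gamma$. Then $F:=|\hat\phi|^2$ is a Schwartz function with $\int F=1$, and by the Cauchy--Schwarz inequality and Plancherel's theorem
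\[
\int|\nabla F|\le2\|\hat\phi\|_{L^2}\|\nabla\hat\phi\|_{L^2}=2\big\||y|\phi\big\|_{L^2}\le2L .
\]
Put $I:=\int|Z|F$. The Cauchy--Schwarz inequality and Lemma \ref{lem:key} give
\[
1=\Big(\int F\Big)^2\le I\int\frac F{|Z|}\le4\sqrt{\frac{2L}k}\;I .
\]
Therefore, by the last inequality in \eqref{eq:Z},
\[
\|\phi\|^2_{H^{1/2}_k}=\int\wt\xi F(\xi)\rd\xi\le I+\sqrt2\,k\le\big(1+8\sqrt{kL}\big)I .
\]
Since $I\le2\sqrt2\,|\langle T_k\phi,\phi\rangle|$ by \eqref{eq:forms}, this proves (iv), and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
For every screen, the powers of $k$ in (iv), and in (i) with $s=-1/2$, are optimal as $k\to\infty$. This is seen from the modulated densities used in \cite[Remark 5.4]{CH14}. Fix $\psi\in\scrD(\Gamma)$ with $\|\psi\|_{L^2}=1$, and let $\phi(y):=\re^{\ri ky_1}\psi(y)$. Then $\hat\phi(ke_1+\eta)=\hat\psi(\eta)$ and $|Z(ke_1+\eta)|^2\le2k|\eta|+|\eta|^2$, so
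\[
\|T_k\phi\|^2_{H^{-1/2}_k(\Gamma)}\le\frac1{4k}\int\big(2k|\eta|+|\eta|^2\big)|\hat\psi(\eta)|^2\rd\eta=O(1),
\qquad\|\phi\|^2_{H^{1/2}_k}\ge k .
\]
Hence the coercivity constant of $T_k$ is $O(k^{-1/2})$. Similarly, \eqref{eq:forms} gives $|\langle S_k\phi,\phi\rangle|\ge ck^{-1/2}$ for $k\ge1$, with $c>0$ depending only on $\psi$, while $\|\phi\|^2_{H^{-1/2}_k}\le1/k$. So the norm of $S_k$ is at least $ck^{1/2}$.
\end{rem}

\end{document}
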